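\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Bohr--Sommerfeld bases of non-abelian theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pants decomposition of a closed surface of genus $g\ge2$ defines an integrable system on the moduli space of flat $SU(2)$ connections. We prove that, at every level $k\geq 1$, the Szeg\H{o} projections of the delta functions on its Bohr--Sommerfeld fibers, singular fibers included, form a basis of the space of non-abelian theta functions, for all complex structures outside a proper analytic subset of Teichm\"uller space. We also prove the corresponding statement, with no exceptions, for Gelfand--Cetlin systems. There the basis is triangular with respect to the Gelfand--Cetlin basis but in general differs from it, which answers a question of Burns, Guillemin and Uribe.
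\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about a basic problem in geometric quantization. Let $X$ be a compact K\"ahler manifold with a prequantum line bundle $L$ and a completely integrable system. A fiber $F$ of the system is \emph{Bohr--Sommerfeld of level $k$} if $L^k|_F$ has a non-zero parallel section. This section, times the natural measure on $F$, is a delta function $\delta_F$, and its Szeg\H{o} projection $\Pi\delta_F$ is a holomorphic section of $L^k$. Do these sections form a basis of $H^0(X,L^k)$?

For a linear fibration of an abelian variety this construction gives the classical theta functions with characteristics. For toric varieties Burns, Guillemin and Uribe \cite[\S7]{BGU} showed that it gives the monomials, and they asked what happens for other systems, the Gelfand--Cetlin system in particular. In both of the known cases the flows of the system are holomorphic, and the proofs rest on this fact.

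The main example in which the flows are not holomorphic is Goldman's system \cite{Go} on the moduli space of flat $SU(2)$ connections. Jeffrey and Weitsman \cite{JW} discovered that its Bohr--Sommerfeld fibers are counted by the Verlinde formula, and Tyurin \cite{Ty} proposed to explain this by projecting them to a basis of theta functions. Weitsman \cite{We} has recently raised a version of the general question again. We will prove that one does get a basis, at every level, on a generic Riemann surface.

To be precise, let $\Sigma$ be a closed oriented surface of genus $g\ge2$, cut along $3g-3$ curves $c_e$ into pairs of pants $\Sigma_v$, and let
\[
M=\mathrm{Hom}(\pi_1\Sigma,SU(2))/SU(2).
\]
A labeling $j=(j_e)$ of the curves by integers is \emph{admissible} at level $k$ if, for the three labels $j_1,j_2,j_3$ on the boundary of each $\Sigma_v$, the numbers
\begin{equation}\label{eq:m}
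m_0=k-\tfrac12(j_1+j_2+j_3),\qquad m_i=\tfrac12(j_1+j_2+j_3)-j_i\quad(i=1,2,3)
\end{equation}
are non-negative integers. By \cite{JW} the Bohr--Sommerfeld fibers are the sets
\[
F_j=\{\rho\in M\;;\;\tr\rho(c_e)=2\cos(\pi j_e/k)\ \text{ for all } e\},\qquad j \text{ admissible}.
\]
Many of them are singular fibers, and for $k=1$ all of them are. A point of $F_j$ is obtained by gluing fixed flat bundles on the $\Sigma_v$. Thus $F_j$ is the image of the group of gluings $K_j=\prod_e K_e$, where $K_e=U(1)$ if $0<j_e<k$ and $K_e=SU(2)$ if $j_e\in\{0,k\}$.

A point $\tau$ of the Teichm\"uller space $\cT$ makes $M$ into a projective variety with an ample line bundle $\cL$. The elements of $H_k(\tau)=H^0(M,\cL^k)$ are the non-abelian theta functions of level $k$. Let $\sigma_j$ be a non-zero parallel section of the pull-back of $\cL^k$ to $K_j$, and let $du$ be Haar measure. Up to a constant, $\Pi\delta_j\in H_k(\tau)$ is the vector that represents, in the $L^2$ inner product, the functional
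\begin{equation}\label{eq:ell}
\ell_j(s)=\int_{K_j}\frac{s}{\sigma_j}\,du .
\end{equation}
Our main result is the following.

\begin{theorem}\label{th:main}
For every $g\ge2$, every pants decomposition and every $k\ge1$ there is a proper closed complex analytic subset $Z_k\subset\cT$ such that, for $\tau\notin Z_k$, the sections $\Pi\delta_j$, $j$ admissible, form a basis of $H_k(\tau)$.
\end{theorem}

In other words, a theta function is determined by its means over the Bohr--Sommerfeld fibers, and these means can be prescribed arbitrarily. On a very general Riemann surface this holds for all levels and all pants decompositions at once. We do not decide whether $Z_k$ is empty.

The proof is a triangularity argument. A finite-dimensional version of it gives our second result, which is stated more generally in \S\ref{sec:GC}.

\begin{theorem}\label{th:GC}
On an integral coadjoint orbit of $U(n)$ or $SO(n)$, at every level, the projected delta functions of the Bohr--Sommerfeld fibers of the Gelfand--Cetlin system form a basis. It is triangular with respect to the Gelfand--Cetlin basis, but in general not diagonal.
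\end{theorem}

The paper is arranged as follows. In \S\ref{sec:facts} we collect the facts about $\cL$ that we need. In \S\ref{sec:plumb} we pinch the curves $c_e$ and put the flat bundles of $F_j$ into a holomorphic family that survives in the limit, and in \S\ref{sec:det} we compute $\sigma_j$ in this family. This exhibits $\ell_j(s)$ as a Laurent coefficient, which we evaluate in \S\ref{sec:spin} to prove Theorem~\ref{th:main}. Earlier work, and the sources of our methods, are discussed in \S\ref{sec:earlier}. Finally, \S\ref{sec:GC} contains the proof of Theorem~\ref{th:GC}.

\section{Theta functions}\label{sec:facts}

Let $C$ be a stable curve of genus $g$ and $\kappa$ a line bundle on $C$ of degree $g-1$. On the stack $\Bun(C)$ of $SL_2$-bundles one has the line bundle
\[
\cL_E=\det H^0(E\otimes\kappa)^*\otimes\det H^1(E\otimes\kappa).
\]
Its canonical section $\theta$ vanishes exactly where $H^0(E\otimes\kappa)\ne0$. Since $\det E$ is trivial, a change of $\kappa$ changes $\cL$ only by a line that is independent of $E$. If $C$ is smooth, $\cL$ descends to $M$, and $H^0(M,\cL^k)=H^0(\Bun(C),\cL^k)$ (see \cite{DN,BL}). We will use three further facts.

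\medskip
\noindent\textbf{(A)} \emph{In a family of stable curves the spaces $H^0(\Bun(C),\cL^k)$ are the fibers of a vector bundle, the direct image of $\cL^k$, and its rank is the number of admissible labelings.}

Indeed, by Belkale--Fakhruddin \cite[Theorem 1.7]{BF} this direct image is, for every family, the bundle of conformal blocks, whose rank is given by the factorization theorem of \cite{TUY}. In particular every section of $\cL^k$ over $\Bun(C)$ extends to the nearby curves of a family.

\medskip
\noindent\textbf{(B)} (Raynaud \cite{Ra}.) \emph{If $C$ is smooth and $E$ is a semistable $SL_2$-bundle, for instance a flat unitary one, then $\theta(E)\neq0$ for generic $\kappa$.}

\medskip
\noindent\textbf{(C)} The prequantum connection on $\cL$ is Quillen's \cite{Qu,RSW}. It is defined for any family of flat $SU(2)$-bundles, reducible or not, and up to isomorphism it does not depend on $\kappa$. We need Quillen's formula for it in the following case.

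Suppose that $\theta(E)\ne0$. Then $E\otimes\kappa$ has a Cauchy kernel $S(z,z')$, holomorphic except for a simple pole on the diagonal with residue the identity. Take an annulus in $C$ with coordinate $z$, and holomorphic frames of $E$ and $\kappa$ on it. For an invertible holomorphic matrix function $B$ put
\begin{equation}\label{eq:R}
R^B(z,z')=S(z,z')-\frac{B(z)^{-1}B(z')}{z-z'} ,
\end{equation}
so that
\begin{equation}\label{eq:Rdiag}
R^B(z,z)=R^1(z,z)+B^{-1}\partial_zB .
\end{equation}
Let $\eta$ be a parallel, skew-Hermitian, traceless endomorphism of $E$ on the annulus. Deform $E$ by regluing it along a circle, so that the inner boundary value of a section is $e^{t\eta}$ times the outer one. \emph{If $B$ converts components in the given frame of $E$ to components in a parallel frame, then at $t=0$}
\begin{equation}\label{eq:quillen}
\frac{\nabla_t\theta}{\theta}=\frac1{2\pi i}\oint\tr\bigl(\eta\,R^B(z,z)\bigr)\,dz .
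\end{equation}

To deduce this from \cite{Qu}, note that the regluing varies the $\bar\partial$ operator by $-\eta\,\bar\partial\chi$, where $\chi$ is a cut-off function equal to $1$ on the inner side and $0$ on the outer side. Quillen's formula gives $\nabla_t\theta/\theta=-\int\tr(J\eta)\,\partial_{\bar z}\chi\,d^2z$. Here $J$ is the value on the diagonal of the kernel $S/\pi$ of $\bar\partial^{-1}$, minus a parametrix built from parallel transport. Thus $\pi J-R^B(z,z)$ is a scalar, coming from the metrics on $C$ and $\kappa$. It drops out because $\tr\eta=0$, and Stokes' theorem gives \eqref{eq:quillen}.

\section{Plumbing}\label{sec:plumb}

Replace each $\Sigma_v$ by a Riemann sphere $S_v$ with three marked points, and choose local coordinates at these points whose closed unit discs are disjoint. Each curve $c_e$ corresponds to two of these discs, with coordinates that we call $z$ and $w$. For $q=(q_e)$ in the unit polydisc $\Delta$, let $C_q$ be obtained by replacing each such pair of discs by the neck
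\[
\{(z,w)\;;\;zw=q_e,\ |z|\le1,\ |w|\le1\}.
\]
This is a holomorphic family of stable curves. If no $q_e$ vanishes, $C_q$ is the surface $\Sigma$ with a complex structure, and the $c_e$ are the core curves of the necks. We will usually omit the index $e$.

Fix an admissible $j$, and put $\alpha=j_e/2k\in[0,\frac12]$ and $H=\diag(1,-1)$. On each thrice punctured sphere there is a flat $SU(2)$-bundle, unique up to isomorphism, whose local monodromies have eigenvalues $e^{\pm2\pi i\alpha}$. Near the punctures choose multivalued parallel $SU(2)$-frames in which the single-valued sections have components
\begin{equation}\label{eq:frames}
z^{\alpha H}\xi(z)\qquad\text{and}\qquad w^{-\alpha H}\xi'(w),
\end{equation}
with $\xi$ and $\xi'$ single-valued. Using $\xi$ and $\xi'$ as coordinates, we extend the flat bundle to a holomorphic $SL_2$-bundle $E_v$ on $S_v$.

Let $q\neq0$ and fix a value of $q^\alpha$. Gluing the parallel frames by $u\in K_e$ amounts to setting
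\[
\xi'=G\xi,\qquad G=w^{\alpha H}\,u\,z^{\alpha H}.
\]
In all cases $G$ factors as
\begin{equation}\label{eq:G}
G=hNA,\qquad N=\begin{pmatrix}1&x/z\\0&1\end{pmatrix},\qquad A=\begin{pmatrix}1&0\\yz&1\end{pmatrix},
\end{equation}
with $h$ a constant matrix. Namely:
\begin{enumerate}
\item If $j_e=0$, then $h=u$ and $x=y=0$.
\item If $0<j_e<k$ and $u=t^H$, then $h=\lambda^H$ with $\lambda=tq^\alpha$, and $x=y=0$.
\item If $j_e=k$ and $u=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $d\ne0$, then $h=\lambda^H$ with
\begin{equation}\label{eq:top}
\lambda=q^{1/2}/d,\qquad x=bd,\qquad y=c/d .
\end{equation}
\end{enumerate}

We now let these parameters vary freely. Put $\Omega=\prod\Omega_e$, where in the three cases $\Omega_e$ is $\{h\in SL_2(\CC)\}$, $\{\lambda\in\CC^*\}$ and $\{(\lambda,x,y)\in\CC^*\times\CC^2\}$. To a point of $\Omega\times\Delta$ we attach the bundle on $C_q$ which is $E_v$ off the necks and trivial on each neck, a vector function $f$ on the neck being matched with
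\begin{equation}\label{eq:match}
\xi=(NA)^{-1}f\ \text{ on } |z|=1,\qquad \xi'=hf\ \text{ on } |w|=1 .
\end{equation}
This is a holomorphic family of $SL_2$-bundles over all of $\Omega\times\Delta$. When $C_q$ is smooth it contains the flat bundles parametrized by the connected, dense open set $K_j'\subset K_j$ on which all the entries $d$ are non-zero.

At $q=0$ a member of the family consists of bundles $E_v(x,y)$ on the spheres, whose fibers at the nodes are identified by the matrices $h$. These fibers have the coordinates $f=NA\xi$ at $z=0$ and $\xi'$ at $w=0$. In each of them we single out a vector $l$, namely $(1,0)$ at $z=0$ and $(0,1)$ at $w=0$. Away from the marked points $E_v(x,y)$ is the original flat bundle.

\begin{lemma}\label{lem:growth}
Near a marked point with coordinate $\zeta$, a holomorphic section of $E_v(x,y)$ has flat norm $O(|\zeta|^{-\alpha})$. If its value at the point is a multiple of $l$, its norm is $O(|\zeta|^{\alpha})$.
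\end{lemma}

\begin{proof}
The matrix $z^{\alpha H}NAz^{-\alpha H}$ is constant. So by \eqref{eq:frames} the norm is comparable to $|z^{\alpha H}f|$, respectively $|w^{-\alpha H}\xi'|$. Both claims follow, the second because $1-\alpha\ge\alpha$.
\end{proof}

\section{Determinants}\label{sec:det}

Choose line bundles on the $S_v$ of total degree $g-1$, trivialize them on the discs, and glue them trivially over the necks. This defines $\kappa$, and hence $\cL$, over $\Omega\times\Delta$. At $q=0$ the normalization sequence identifies $\cL$ with $\bigotimes_v\cL_v$, where $\cL_v$ is the inverse determinant of cohomology on $S_v$.

\begin{proposition}\label{prop:frame}
There is a nowhere vanishing holomorphic section $\eps$ of $\cL$ over $\Omega\times\Delta$ with the following properties.
\begin{enumerate}
\item At $q=0$, as a section of $\bigotimes\cL_v$, it is independent of the $h$'s and algebraic in the $x$'s and $y$'s.
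\item If $C_q$ is smooth, then on $K_j'$, up to a non-zero constant,
\begin{equation}\label{eq:sigma}
\sigma_j=\lambda^{-j}\eps^k,\qquad\text{where }\ \lambda^{j}=\prod_{j_e>0}\lambda_e^{j_e}.
\end{equation}
\end{enumerate}
\end{proposition}

The rest of this section is the proof.

\subsection*{The operator $T$}
Let $W$ be the space of holomorphic sections of the $E_v\otimes\kappa$ off the necks, with $L^2$ boundary values $\xi=\sum\xi_nz^n$ and $\xi'=\sum\xi'_nw^n$. Let $P_-$ and $P_+$ be the projections onto the negative and the non-negative powers of $z$. Substituting $w=q/z$, define for each neck
\begin{equation}\label{eq:t}
t_-=P_-(\xi-G^{-1}\xi'),\qquad t_+=P_+(\xi'-G\xi).
\end{equation}
We regard $t_-$ as a series in the negative powers of $z$ and $t_+$ as a series in the non-positive powers of $w$, with square summable coefficients. Since $G^{\pm1}$ involves only $z^{-1}$, $1$ and $z$,
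\begin{equation}\label{eq:texplicit}
t_-=P_-\xi-P_-\Bigl(G^{-1}\sum_{n\ge0}q^n\xi_n'z^{-n}\Bigr),\qquad
t_+=\sum_{n\ge0}\bigl(\xi'_{-n}-q^n(G\xi)_n\bigr)w^{-n}.
\end{equation}
These formulas make sense at $q=0$. They define an operator $T:W\to Y$ between fixed Hilbert spaces. It differs from the fixed Fredholm operator $T_0$ that takes polar parts by a trace class operator which is holomorphic on $\Omega\times\Delta$.

We claim that $T$ computes the cohomology of $E\otimes\kappa$ on $C_q$. Put $r_-=P_-(NA\xi-h^{-1}\xi')$. The map $(\xi,\xi')\mapsto(r_-,t_+)$, defined on all pairs of $L^2$ boundary values, is onto. Its kernel consists of the pairs that come by \eqref{eq:match} from a holomorphic $f$ on the neck. If $t_0$ is the constant term of $t_+$, then
\[
t_-=P_-A^{-1}N^{-1}(r_--h^{-1}t_0),
\]
and both $N^{-1}$ and $P_-A^{-1}$ are invertible on series in negative powers of $z$. So $(t_-,t_+)$ has the same two properties, and the claim follows from the Mayer--Vietoris sequence.

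Thus $\cL$ is the determinant line of $T$. As $T-T_0$ is of trace class, this is canonically the determinant line of $T_0$, and we let $\eps$ be a fixed non-zero vector of that line. The function $\theta/\eps$ is then a Fredholm determinant, and where it does not vanish
\begin{equation}\label{eq:fred}
\delta\log(\theta/\eps)=\Tr(\delta T\,T^{-1}).
\end{equation}

\subsection*{Proof of (1)}
Let $q=0$. For large $p$, $T$ maps the meromorphic sections with poles of order at most $p$ at the marked points to the series of order at most $p$. On the quotient spaces it induces an isomorphism which is independent of the parameters. So $\eps$ is the constant frame of the determinant of a finite matrix whose entries are polynomials in $h$, $h^{-1}$, $x$, $y$, and it is therefore algebraic.

A unipotent row operation replaces $t_-$ by
\[
t_-+P_-G^{-1}t_0=P_-\bigl(\xi-(NA)^{-1}(NA\xi)_0\bigr).
\]
After this, $h$ occurs only in the rows $t_0=\xi_0'-h(NA\xi)_0$, which are the matching conditions at the nodes. The other rows compute the cohomology of the $E_v(x,y)\otimes\kappa$. Deleting the rows $t_0$ is the identification $\cL=\bigotimes\cL_v$, and (1) follows.

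\subsection*{Proof of (2)}
Fix $q$ with $C_q$ smooth. Vary $u$ on one neck and put $\eta=G^{-1}\delta G$. We will show that
\begin{equation}\label{eq:conn}
\frac{\nabla\eps}{\eps}=\Res_{z=0}\ \tr\Bigl(\eta\,\bigl(\alpha H/z-A^{-1}\partial_zA\bigr)\Bigr).
\end{equation}

Multiplying the matrices $h$ by non-zero scalars changes $\kappa$. It moves $\kappa$ over an open subset of the Picard variety, because a holomorphic one-form whose periods on all the $c_e$ vanish is zero. The construction of $T$ and $\eps$ applies to these $\kappa$ as well, and both sides of \eqref{eq:conn} are continuous in the scalars. By (B) we may therefore assume that $\theta\neq0$.

The trace in \eqref{eq:fred} is the sum of the diagonal entries in the basis of monomials. So we may compute it after moving the boundary circles to the middle circles $|z|=|w|=|q|^{1/2}$. There $\xi$ and $G^{-1}\xi'$ are the outer and inner boundary values of a section, and $\beta=G^{-1}\xi'-\xi$ is its jump. Put $Q_\pm=A^{-1}P_\pm A$. The range of $Q_+$ is killed by $P_-$, and the range of $Q_-$ is killed by $P_+G$. Hence the invertible map $\beta\mapsto(t_-,t_+)$ is given by
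\[
t_-=-P_-Q_-\beta,\qquad t_+=P_+GQ_+\beta .
\]
By \eqref{eq:t} we have $\delta t_-=P_-\eta G^{-1}\xi'$ and $\delta t_+=-P_+G\eta\xi$. This pair corresponds to the jump
\begin{equation}\label{eq:dbeta}
-Q_-\eta\,G^{-1}\xi'-Q_+\eta\,\xi .
\end{equation}

The section that has jump $\beta$ on this circle, and no other jumps, is the Cauchy integral $-\frac1{2\pi i}\oint S(z,z')\beta(z')\,dz'$. Let $\cR\beta=\frac1{2\pi i}\oint R^A(z,z')\beta(z')\,dz'$. By \eqref{eq:R} the boundary values of this section are
\[
G^{-1}\xi'=Q_+\beta-\cR\beta,\qquad \xi=-Q_-\beta-\cR\beta .
\]
Substituting in \eqref{eq:dbeta}, we find that the only non-zero diagonal block of $\delta T\,T^{-1}$ is conjugate to
\[
\eta\,\cR-Q_-\eta Q_++Q_+\eta Q_- .
\]
The last two terms have finite rank and square zero, so their traces vanish. Thus
\[
\delta\log(\theta/\eps)=\frac1{2\pi i}\oint\tr\bigl(\eta R^A(z,z)\bigr)\,dz .
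\]
Subtracting this from \eqref{eq:quillen}, with $B=z^{\alpha H}$, and using \eqref{eq:Rdiag}, we get \eqref{eq:conn}.

It remains to evaluate the residue. If $j_e=0$ it is zero. If $0<j_e<k$, then $\eta=H\,\delta\lambda/\lambda$ and the residue is $2\alpha\,\delta\lambda/\lambda$. If $j_e=k$, then $\eta=z^{-H/2}(u^{-1}\delta u)z^{H/2}$, and by \eqref{eq:top} and $ad-bc=1$ the residue is
\[
(d\,\delta a-b\,\delta c)-\frac cd\,(d\,\delta b-b\,\delta d)=-\frac{\delta d}{d}=2\alpha\,\frac{\delta\lambda}{\lambda}.
\]
Since $2k\alpha=j_e$, the section $\lambda^{-j}\eps^k$ is parallel on $K_j'$. This proves the proposition. \qed

\section{Spin networks}\label{sec:spin}

We first write down sections of $\cL^k$ over $\Bun(C_0)$. Let $E$ be an $SL_2$-bundle on a sphere $S_v$ with marked points $p_1,p_2,p_3$. The line $\cL_v$ contains the canonical element $\theta_v$, which vanishes exactly when $H^0(E(-1))\ne0$. Also $\chi(E)=2$, so for $l_a\in E_{p_a}$ and $l_b\in E_{p_b}$ the map
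\[
R\Gamma(E)\to\CC^2,\qquad s\mapsto\bigl(\det(l_a,s(p_a)),\ \det(l_b,s(p_b))\bigr)
\]
has a determinant $\psi_{ab}(l_a,l_b)\in\cL_v$. This is bilinear in $l_a,l_b$. For non-zero vectors it vanishes exactly when $E$ has a non-zero section with $s(p_a)\in\CC l_a$ and $s(p_b)\in\CC l_b$.

Given an admissible labeling $\nu$, with numbers $m_i$ at $v$ defined as in \eqref{eq:m}, put
\begin{equation}\label{eq:psi}
\psi_v^\nu=\theta_v^{m_0}\,\psi_{23}^{m_1}\,\psi_{13}^{m_2}\,\psi_{12}^{m_3}.
\end{equation}
This takes values in $\cL_v^k$ and is homogeneous of degree $\nu_i$ in $l_i$. For a bundle on $C_0$, the identification $l\mapsto\det(l,\cdot)$ turns each gluing map $h_e$ into an element of the tensor product of the two fibers at the node. Contracting, we get the spin network
\begin{equation}\label{eq:snu}
s_\nu=\Bigl\langle\,\prod_v\psi_v^\nu\,,\ \bigotimes_e h_e^{\otimes\nu_e}\Bigr\rangle\ \in\ H^0(\Bun(C_0),\cL^k).
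\end{equation}
By (A) we can extend each $s_\nu$ holomorphically to $\Bun(C_q)$ for small $q$.

\begin{lemma}\label{lem:nonzero}
For the bundles $E_v(x,y)$ and the vectors $l$ attached to $j$ in \S\ref{sec:plumb}, one has $\psi^j_v(l_1,l_2,l_3)\ne0$.
\end{lemma}

\begin{proof}
If $s$ is a non-zero holomorphic section, the logarithm of its flat norm is subharmonic on the punctured sphere. The total mass of its Laplacian on $S_v$ is zero. Hence, if the norm is $O(|\zeta|^{\gamma_p})$ at the points $p$ of a finite set containing the punctures, then $\sum\gamma_p\le0$. We combine this with Lemma~\ref{lem:growth}.

If $\theta_v=0$, some non-zero section vanishes at an unmarked point. Then $1-\alpha_1-\alpha_2-\alpha_3\le0$, that is, $m_0=0$. If $\psi_{12}(l_1,l_2)=0$, then $\alpha_1+\alpha_2-\alpha_3\le0$, that is, $m_3=0$. The same applies to $\psi_{13}$ and $\psi_{23}$. So every factor of \eqref{eq:psi} with a positive exponent is non-zero.
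\end{proof}

\begin{proposition}\label{prop:small}
If the $q_e$ are non-zero and small enough, the matrix $(\ell_j(s_\nu))$ on $C_q$ is invertible.
\end{proposition}

\begin{proof}
Fix $j$ and evaluate $s_\nu$ on the family of \S\ref{sec:plumb}. The function $f_{j\nu}=s_\nu/\eps^k$ is holomorphic on the product of $\Omega$ with a neighborhood of $q=0$. By \eqref{eq:sigma}, $\ell_j(s_\nu)$ is the mean of $\lambda^jf_{j\nu}$ over $K_j'$, up to a non-zero factor independent of $\nu$.

The image of $K_j'$ in $\Omega$ depends on $q$, but we can replace it by a fixed compact set. If $j_e=0$, we keep $SU(2)$. If $0<j_e<k$, we move the circle $|\lambda|=|q|^\alpha$ to $|\lambda|=1$. If $j_e=k$, then under Haar measure $r=|b|^2\in[0,1]$, $\arg b$ and $\arg d$ are independent and uniformly distributed. By \eqref{eq:top}, for fixed $0<r<1$ the point $(\lambda,x)$ is uniformly distributed on a product of two circles, and $y=-r/x$. The integrand is holomorphic in $(\lambda,x)\in(\CC^*)^2$, so we can move this torus to $|\lambda|=|x|=1$.

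In this way the mean becomes
\[
M_{j\nu}(q)=\int_{\Gamma_j}\lambda^jf_{j\nu}(\,\cdot\,,q),
\]
where $\Gamma_j\subset\Omega$ is a compact set with a probability measure, both independent of $q$. In particular $M_{j\nu}$ is holomorphic at $q=0$.

Now let $q=0$. As a tensor, $\lambda^H$ is the sum of $\lambda^{-1}\,l\otimes l$ and a multiple of $\lambda$. By \eqref{eq:snu} and Proposition~\ref{prop:frame}(1), $f_{j\nu}$ is therefore a Laurent polynomial in $\lambda_e$ with exponents between $-\nu_e$ and $\nu_e$. The integral over $\Gamma_j$ extracts the coefficient of $\lambda^{-j}$, so
\[
M_{j\nu}(0)=0\quad\text{unless }\ j_e\le\nu_e\ \text{ for all } e .
\]
For $\nu=j$ this coefficient is $\prod_v\psi_v^j(l_1,l_2,l_3)/\eps^k$. It is a polynomial in the $x$'s and $y$'s by Proposition~\ref{prop:frame}(1), and it has no zeros by Lemma~\ref{lem:nonzero}. Hence it is a non-zero constant, and $M_{jj}(0)\ne0$. The matrix $M(0)$ is thus triangular and invertible, and $M(q)$ is invertible for small $q$.
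\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By (A) the number of functionals $\ell_j$ equals $\dim H_k(\tau)$. Let $Z_k$ be the set of $\tau$ at which they are dependent. By Proposition~\ref{prop:small}, $Z_k\ne\cT$. It remains to show that $Z_k$ is analytic.

We work locally on $\cT$, with $\kappa$ holomorphic in $\tau$. For each $u\in K_j$ the corresponding flat bundle gives a holomorphic family over $\cT$. So $\cL$ has local frames on $K_j\times\cT$ that are smooth in $u$ and holomorphic in $\tau$.

In such a frame the connection form along $K_j$ is holomorphic in $\tau$. Where $\theta\ne0$ this follows from \eqref{eq:quillen}, since the Cauchy kernel and the parallel frames depend holomorphically on $\tau$. In general it follows by continuity, using (B) and letting $\kappa$ vary.

Parallel transport from a base point of $K_j$ now gives a choice of $\sigma_j$ that is holomorphic in $\tau$. By \eqref{eq:ell}, the matrix of the $\ell_j$ in a holomorphic frame of $H_k$ is holomorphic, and $Z_k$ is the zero set of its determinant.
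\end{proof}

\section{The Tyurin and Andersen results}\label{sec:earlier}

The idea of a Bohr--Sommerfeld basis of theta functions is Tyurin's \cite{Ty}. He weights the fibers by half-forms, and argues for independence at large $k$ from the asymptotic orthogonality theorem of Borthwick, Paul and Uribe \cite{BPU}. That theorem concerns a fixed pair of smooth Lagrangians. Here the number of fibers grows like $k^{3g-3}$, neighboring fibers approach each other, and singular fibers are needed to make up the count. So that theorem does not by itself give a basis at any level. Theorem~\ref{th:main} uses the unweighted delta functions of \cite{BGU}, and we make no claim about the half-form version, or about the version with currents in \cite{We}.

Andersen \cite{An} obtains an isomorphism between $H_k(\tau)$ and the span of the $\delta_j$ by a different construction, as the limit of parallel transport for the Hitchin connection when the $c_e$ are pinched. Theorem~\ref{th:main} concerns the Szeg\H{o} projection at a fixed complex structure, and makes no use of that connection.

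Several of our tools are borrowed. Fredholm determinants attached to a pants decomposition, and trace computations like that of \S\ref{sec:det}, are used for isomonodromic tau functions by Gavrylenko and Lisovyy \cite{GL} and by Cafasso, Gavrylenko and Lisovyy \cite{CGL}. Fourier expansions in the twist parameters are central to \cite{ILT}. The sections \eqref{eq:snu} are those given by factorization \cite{TUY}, and ordering them by their labels underlies Manon's degenerations of the algebra of conformal blocks \cite{Ma}.

\section{Gelfand--Cetlin systems}\label{sec:GC}

Guillemin and Sternberg \cite{GS2} showed that the integral fibers of the Gelfand--Cetlin system are indexed by the same patterns as the Gelfand--Cetlin basis. For regular fibers, Hamilton and Konno \cite{HK} relate the two by degenerating the complex structure, and Ioos \cite{Io} relates them in the semiclassical limit. Here we keep both the complex structure and the level fixed.

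Call a Hamiltonian $G$-manifold \emph{multiplicity free} if the preimage of each coadjoint orbit under the moment map is empty or a single $G$-orbit. Let $G_1\subset\dots\subset G_r$ be compact connected groups, with $G_1$ a torus, such that the coadjoint orbits of $G_{i+1}$ are multiplicity free for $G_i$. The chains $U(1)\subset\dots\subset U(n)$ and $SO(2)\subset\dots\subset SO(n)$ are examples. Let $G_r$ act on a compact connected K\"ahler manifold $X$ and on its prequantum bundle $L$, preserving all structures, and assume that $X$ is multiplicity free. Since $L$ can be replaced by $L^k$, we take the level to be one.

Let $\Lambda=(\mu_1,\dots,\mu_r)$ be a sequence of points in the positive Weyl chambers. The fiber $F_\Lambda$ is the set of points of $X$ whose $G_i$-moment lies in the orbit $O_{\mu_i}$ for every $i$. It is an iterated bundle of compact connected homogeneous spaces, and the invariant probability measures on these give it a natural measure.

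For $U(n)$ and $SO(n)$ the following lines are those of the Gelfand--Cetlin basis. In general, by the multiplicity one statement recalled in the proof below, $H^0(X,L)$ is an orthogonal sum of lines $\CC v_\Lambda$, where $v_\Lambda$ has type $V_{\mu_i}$ under each $G_i$. Write $\Lambda\le\Lambda'$ if each $\mu_i'-\mu_i$ is a sum of positive roots or zero.

\begin{theorem}\label{th:thimm}
The fiber $F_\Lambda$ is Bohr--Sommerfeld if and only if $\Lambda$ labels one of the vectors $v_\Lambda$. In that case
\[
\Pi\delta_\Lambda=\sum_{\Lambda'\ge\Lambda}c_{\Lambda\Lambda'}\,v_{\Lambda'},\qquad c_{\Lambda\Lambda}\neq0 .
\]
In particular the $\Pi\delta_\Lambda$ form a basis of $H^0(X,L)$.
\end{theorem}

\begin{proof}
Consider one step of the chain. Let $X$ be multiplicity free for $G$, with moment map $\Phi$, and let $\mu$ be dominant. The set $\Phi^{-1}(\mu)$, if non-empty, is an orbit of the stabilizer $G_\mu$. By Kostant's formula its parallel sections are those on which $G_\mu$ acts with weight $\mu$.

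The reduced space at $\mu$ is a point. So the theorem that quantization commutes with reduction (\cite{GS1}, and \cite{Sj} for singular values) says that restriction is a bijection from the highest weight vectors of weight $\mu$ in $H^0(X,L)$ to these parallel sections. In particular $V_\mu$ occurs at most once.

Suppose that it occurs, and let $L_\mu\to O_\mu$ be the Borel--Weil bundle. A parallel section gives a $G$-equivariant isomorphism $L\cong\Phi^*L_\mu$ over the single orbit $\Phi^{-1}(O_\mu)$, and by Kostant's formula this preserves the connections. Averaging over the fibers of $\Phi$ then defines a $G$-map
\[
I_\mu:C^\infty(X,L)\to C^\infty(O_\mu,L_\mu).
\]
By Frobenius reciprocity, $V_{\mu'}$ occurs in the target only if $\mu$ is a weight of $V_{\mu'}$, hence only if $\mu\le\mu'$. Moreover $V_\mu$ occurs there once, as the holomorphic sections. The map $I_\mu$ does not kill the highest weight vector of $V_\mu\subset H^0(X,L)$, since this vector is parallel and non-zero on $\Phi^{-1}(\mu)$. So $I_\mu$ maps $V_\mu$ isomorphically onto $H^0(O_\mu,L_\mu)$.

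Apply this to $X$, then to $O_{\mu_r}$, and so on. At each step the parallel sections on the fiber $F_\Lambda$ are the pull-backs of the parallel sections on its image. This proves the first assertion by induction.

The pairing of a section with $\delta_\Lambda$ is the map $I_{\mu_1}\cdots I_{\mu_r}$. The partial composite $I_{\mu_i}\cdots I_{\mu_r}$ is $G_i$-equivariant, so it kills $v_{\Lambda'}$ unless $\mu_i\le\mu_i'$. On $v_\Lambda$ itself every step gives a non-zero holomorphic section. This proves the second assertion.
\end{proof}

Thus orthogonalizing the $\Pi\delta_\Lambda$, in decreasing order, recovers the Gelfand--Cetlin basis. When $r=1$ there are no roots, and we get the toric result of \cite{BGU}.

\begin{remark}
In general the off-diagonal terms are present. Let $X$ be the $U(3)$-orbit of $\diag(2,0,-1)$, with highest weight vector $v$, and take $\mu_2=(1,0)$ and $\mu_1=1$. Then $F_\Lambda$ is the circle
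\[
\begin{pmatrix}1&0&\zeta\\0&0&0\\\bar\zeta&0&0\end{pmatrix},\qquad|\zeta|^2=2 .
\]
It lies in the orbit of $\diag(2,0,-1)$ under the copy of $U(2)$ that acts on the first and third coordinates. So $\Pi\delta_\Lambda$, being an integral of coherent states along $F_\Lambda$, lies in the module generated by $v$ under this subgroup. It has weight $(1,0,0)$, and is therefore a multiple of $E_{31}v$. Now $E_{12}v_\Lambda=0$, whereas $E_{12}E_{31}v=-E_{32}v\neq0$. Hence $\Pi\delta_\Lambda$ is not a multiple of $v_\Lambda$. This completes the proof of Theorem~\ref{th:GC}.
\end{remark}

\end{document}
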